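# Hodge cycles on moduli spaces of sheaves: short proofs

Claude

*Autonomous unpublished manuscript*

This note gives short proofs of the main theorems of Arapura's paper [A1]. They say that the Hodge conjecture, and likewise the generalized Hodge conjecture, passes from the powers of a curve or surface $X$ to certain moduli spaces $M$ of sheaves on $X$. The three cases are stable bundles of coprime rank and degree on a curve [A1, 4.1], the Hilbert scheme of points on any surface [A1, 5.4], and stable sheaves on rational, ruled, abelian and K3 surfaces [A1, 5.7]. We prove all three, including the bounds on the powers of $X$ that are needed. The examples and arithmetic analogues in [A1] are not discussed.

For curves, the result on the ordinary Hodge conjecture is due to del Baño [dB]. One existing method approximates $M$ by Quot schemes, following [BGL], and decomposes these by a torus action. The other goes through the Atiyah–Bott generators [AB] or Beauville's formula for the diagonal [Be]. We keep the Quot scheme and dispense with the rest. Chains of elementary modifications of a fixed bundle form a tower $Y$ of projective bundles over a power of $X$; this tower is used by Hoskins and Pepin Lehalleur [HP], after Laumon and Heinloth. Our observation is that the rational map $Y\dashrightarrow M$ is regular along a *complete* subvariety which maps onto $M$. This alone splits the cohomology of $M$ off that of $Y$.

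For the Hilbert scheme, the proofs in [A1], [A2] and in the work of de Cataldo and Migliorini [CM] rest on the structure of the fibres of the Hilbert–Chow morphism. For abelian and K3 surfaces, [A1] and Bülles [Bu] quote Markman's theorem [Ma], which requires a Chern class computation on the blow-up of the diagonal. We replace both inputs by one short lemma, 1.5. It belongs to the diagonal method of Ellingsrud and Strømme [ES], and it borrows from Gholampour and Thomas [GT] the idea of cancelling a cokernel after pulling back to an affine bundle. Two points appear to be new. On an abelian or K3 surface, any sufficiently negative line bundle will cancel $\mathrm{Ext}^2$, because this is needed only at a general point of the diagonal. For the Hilbert scheme, ordering the $n$ points leads directly to $X^n$, without Riemann–Roch. We do not recover the exact formulas of [Ma] and [CM], which the theorems do not require.

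Varieties are irreducible and defined over $\mathbb C$. Cohomology and cycles have rational coefficients. Pullbacks along projections are often left out of the notation.

## 1. Basic lemmas

In this section $M,T,Y,Z$ are smooth projective varieties. Let $N^pH^i(Y)$ be the space of classes vanishing outside some closed algebraic subset of codimension at least $p$. Let $\mathcal F^pH^i(Y)$ be the largest rational Hodge substructure contained in $F^pH^i(Y,\mathbb C)$. By [D, 8.2.8], $N^p$ is spanned by the images of the Gysin maps $g_*$, for $g:T\to Y$ with $\dim T\le \dim Y-p$. Hence $N^p\subseteq\mathcal F^p$. The generalized Hodge conjecture for $Y$ is the equality $N^pH^i(Y)=\mathcal F^pH^i(Y)$ for all $i,p$. The Hodge conjecture is the case $i=2p$.

A *correspondence* is a map $H^*(Y)\to H^*(Z)$ induced by an algebraic cycle on $Y\times Z$. It has degree $r$ if the cycle has codimension $\dim Y+r$. Pullbacks, Gysin maps and products with algebraic classes are correspondences. Correspondences can be composed, and their degrees add [Fu, 16.1, 19.2]. The next lemma is known [AK].

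**Lemma 1.1.** *A correspondence $\gamma$ of degree $r$ maps $\mathcal F^pH^i(Y)$ into $\mathcal F^{p+r}H^{i+2r}(Z)$, and $N^pH^i(Y)$ into $N^{p+r}H^{i+2r}(Z)$.*

*Proof.* The first claim holds because $\gamma$ is a morphism of Hodge structures of bidegree $(r,r)$. For the second, let $g:T\to Y$ with $\dim T\le\dim Y-p$. Then $\gamma g_*$ has degree at least $p+r$, so it is induced by a cycle on $T\times Z$ of dimension at most $\dim Z-p-r$. Every class in its image vanishes outside the projection of this cycle to $Z$. ∎

Write $M\prec Y$ if the identity of $H^*(M)$ is a finite sum $\sum b_ja_j$, where $a_j:H^*(M)\to H^*(Y)$ and $b_j:H^*(Y)\to H^*(M)$ are correspondences. This relation is transitive.

**Corollary 1.2.** *If $M\prec Y$ and $Y$ satisfies the Hodge (respectively generalized Hodge) conjecture, then so does $M$.*

*Proof.* Expanding into homogeneous parts and keeping the terms of total degree zero, we may suppose that $a_j$ and $b_j$ have degrees $r_j$ and $-r_j$. Let $\alpha\in\mathcal F^pH^i(M)$, with $i=2p$ in the case of the Hodge conjecture. Then $a_j\alpha$ lies in $\mathcal F^{p+r_j}H^{i+2r_j}(Y)=N^{p+r_j}H^{i+2r_j}(Y)$. So $\alpha=\sum b_ja_j\alpha$ lies in $N^p$. ∎

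The following facts are standard.

**Lemma 1.3.**

1. *If $h:Z\to M$ is surjective, there are correspondences $\rho,\rho'$ with $\rho h^*=h_*\rho'=\mathrm{id}$. In particular $M\prec Z$.*
2. *If $V$ is a vector bundle on $Y$, then $\mathbb P(V)\prec Y$.*

*Proof.* (1) Let $\eta$ be an ample class on $Z$ and $e=\dim Z-\dim M$. Then $c=h_*(\eta^e)$ is a positive number. Take $\rho(\beta)=c^{-1}h_*(\eta^e\beta)$ and $\rho'(\alpha)=c^{-1}\eta^eh^*\alpha$.

(2) Let $\pi$ be the projection, $\xi=c_1(\mathcal O(1))$ and $r=\operatorname{rk}V$. Each class on $\mathbb P(V)$ is uniquely a sum $\alpha=\sum_{j<r}\xi^j\pi^*\alpha_j$. Since
$$\pi_*(\xi^{r-1-j}\alpha)=\alpha_j+\sum_{l>j}\pi_*(\xi^{r-1-j+l})\,\alpha_l,$$
descending induction shows that each map $\alpha\mapsto\alpha_j$ is a correspondence. ∎

The curve case rests on an extension of (1) to rational maps.

**Lemma 1.4.** *Let $U\subseteq Y$ be open and let $f:U\to M$ be a morphism. Suppose that some Zariski closed subset of $Y$ lies in $U$ and maps onto $M$. Then $M\prec Y$.*

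*Proof.* Resolving a component of that subset gives a smooth projective $Z$ and a morphism $g:Z\to U\subseteq Y$ such that $h=fg$ is surjective. The closure of the graph of $f$ defines a correspondence $\gamma:H^*(M)\to H^*(Y)$ of degree zero with $(\gamma\alpha)|_U=f^*\alpha$. As $g$ lands in $U$, we have $g^*\gamma=h^*$. With $\rho$ as in Lemma 1.3, $(\rho g^*)\gamma=\mathrm{id}$. ∎

The last lemma is needed only for surfaces. It uses the following case of the Thom–Porteous formula [Fu, Theorem 14.4]. Let $A\to V$ be a map of vector bundles on a smooth variety, with $\operatorname{rk}V-\operatorname{rk}A=m-1$. If the locus where it fails to be injective on fibres is irreducible of codimension $m$, then $c_m(V-A)$ is a positive multiple of the class of that locus.

**Lemma 1.5.** *Let $A\xrightarrow{a}B\xrightarrow{b}C$ be a complex of vector bundles on $T$. Suppose that the locus $D$ where $a$ fails to be injective on fibres is irreducible of codimension $m>0$. Let $G$ be a vector bundle with a map $G\to\operatorname{coker}b$ which is surjective outside a closed set $\Sigma$ of codimension greater than $m$. If $\kappa=B+G-A-C$ has rank $m-1$, then $c_m(\kappa)$ is a positive multiple of $[D]$ in $H^{2m}(T)$.*

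*Proof.* We use Jouanolou's device [J]. Embed $T$ in a projective space, and let $T'$ be the variety of pairs consisting of a point of $T$ and a hyperplane missing it. It is affine, being the complement of an ample divisor in a projective variety. It is also a locally trivial bundle of affine spaces over $T$.

As $T'$ is affine, the map $G\to\operatorname{coker}b$ lifts there to a map $G\to C$. On the preimage $T''\subseteq T'$ of $T-\Sigma$, the map $B\oplus G\to C$ is surjective, so its kernel $V$ is a vector bundle. The map $(a,0):A\to V$ fails to be injective exactly over $D$, and $V-A=\kappa$. Thom–Porteous gives the assertion on $T''$. Finally, $H^{2m}(T)\to H^{2m}(T-\Sigma)\cong H^{2m}(T'')$ is injective because $\operatorname{codim}\Sigma>m$. ∎

## 2. Moduli of bundles on curves

Let $X$ be a smooth projective curve, and let $M$ be the moduli space of stable bundles of coprime rank $n$ and degree $d$, assumed nonempty. It is a smooth projective variety, and there is a Poincaré bundle $\mathcal E$ on $X\times M$. Put $m=\dim M$.

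**Theorem 2.1.** *We have $M\prec X^k$ for some $k$. Hence $M$ satisfies the Hodge (respectively generalized Hodge) conjecture if all powers of $X$ do.*

*Proof.* We first embed all the bundles $\mathcal E_t$, $t\in M$, in one fixed bundle. Choose distinct points $x_0,\dots,x_m\in X$. By Serre's theorems there are line bundles $A$ on $X$ and $L$ on $M$ such that $\mathcal V=\mathcal E^\vee\otimes(A\boxtimes L)$ is globally generated and $H^1(\mathcal V(-\sum\{x_i\}\times M))=0$. Replace $\mathcal E$ by $\mathcal E\otimes L^{-1}$. Then for every $t\in M$ the evaluation map
$$W=\operatorname{Hom}_{X\times M}(\mathcal E,A^{\oplus n})\longrightarrow\bigoplus_{i=0}^m\operatorname{Hom}(\mathcal E_{(x_i,t)},A_{x_i}^{\oplus n})$$
is surjective. So the $\phi\in W$ for which these $m+1$ square matrices are all singular form a subset of codimension $m+1$. Since $t$ moves in dimension $m$, some $\phi$ avoids all these subsets. Every $\phi_t:\mathcal E_t\to A^{\oplus n}$ is then injective, with cokernel of length $k=n\deg A-d$. Thus $\phi$ defines a morphism $\sigma:M\to Q$, where $Q$ is the Quot scheme of subsheaves of colength $k$ in $A^{\oplus n}$.

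Next let $Y_j$ parametrize the chains $A^{\oplus n}=V_0\supset V_1\supset\dots\supset V_j$ whose successive quotients have length one. Explicitly, $Y_0$ is a point, and $Y_{j+1}$ is the bundle of one-dimensional quotients of the universal bundle $V_j$ on $X\times Y_j$. The bundle $V_{j+1}$ is the kernel of the tautological map from $V_j$ onto $\mathcal O(1)$, placed on the graph of $Y_{j+1}\to X$. Hence $Y=Y_k$ is a tower of projective bundles
$$Y_k\to X\times Y_{k-1}\to X^2\times Y_{k-2}\to\dots\to X^k,$$
and $Y\prec X^k$ by Lemma 1.3. The morphism $\tau:Y\to Q$ sending a chain to $V_k$ is surjective, because a sheaf of finite length has a composition series.

Let $U\subseteq Y$ be the open set where $V_k$ is stable, and let $f:U\to M$ be the classifying morphism. The set $\tau^{-1}(\sigma(M))$ is closed in $Y$ because $M$ is complete. If $\tau(y)=\sigma(t)$, then the chain $y$ ends in a bundle isomorphic to $\mathcal E_t$, so $y\in U$ and $f(y)=t$. This closed set therefore lies in $U$ and maps onto $M$. Lemma 1.4 gives $M\prec Y\prec X^k$, and Corollary 1.2 applies. ∎

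The bound on the exponent in [A1, 4.7] follows formally.

**Corollary 2.2.** *In Theorem 2.1 it suffices to assume the conjecture for $X^m$.*

*Proof.* The maps $a_j:H^*(M)\to H^*(X^k)$ supplied by Lemmas 1.4 and 1.3(2) do not raise cohomological degree. Let $e_\nu$ be pullback by the map $X^k\to X^k$ which replaces the $\nu$th coordinate by a base point. On $H^*(X^k)$,
$$\mathrm{id}=\sum_{I\subseteq\{1,\dots,k\}}\ \prod_{\nu\in I}(1-e_\nu)\prod_{\nu\notin I}e_\nu .$$
The term indexed by $I$ factors by correspondences through $X^{|I|}$, and by the Künneth formula it vanishes in degrees below $|I|$. So for $i\le m$, the identity of $H^i(M)$ is a sum of composites of correspondences passing through $X^m$. The proof of Corollary 1.2 gives the conjecture in these degrees.

For $i>m$, the hard Lefschetz isomorphism $H^{2m-i}(M)\to H^i(M)$ maps $\mathcal F^{p-i+m}$ onto $\mathcal F^p$. It is a correspondence, so Lemma 1.1 finishes the proof. ∎

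## 3. Moduli of sheaves on surfaces

Now let $X$ be a smooth projective surface. We start with the Hilbert scheme $X^{[n]}$, $n\ge1$. The only result about its geometry that we use is Fogarty's theorem [Fo] that it is a smooth projective variety of dimension $2n$.

**Theorem 3.1.** *We have $X^{[n]}\prec X^n$. Hence $X^{[n]}$ satisfies the Hodge (respectively generalized Hodge) conjecture if $X^n$ does.*

*Proof.* Put $M=X^{[n]}$. Let $\mathcal Z\subset X\times M$ be the universal subscheme and $\mathcal I$ its ideal. Since $\mathcal I$ is flat over $M$ and its fibres have projective dimension at most one, it has a resolution by vector bundles
$$0\to R_1\to R_0\to\mathcal I\to0$$
which stays exact on each fibre. The sheaf $\omega=\operatorname{coker}(R_0^\vee\to R_1^\vee)$ is supported on $\mathcal Z$, which is finite over $M$. The fibre at $Z\in M$ of its direct image $G$ is therefore
$$H^0(\mathcal Ext^1(I_Z,\mathcal O_X))=\operatorname{Ext}^2(\mathcal O_Z,\mathcal O_X).$$
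This has dimension $n$ by Serre duality, so $G$ is a vector bundle of rank $n$.

Let $p:X\times M\times M\to M\times M$ be the projection. Pull back $R_0,R_1,\omega,G$ from the first copy of $M$, and let $\mathcal W$ be the universal subscheme for the second. Consider the complex of vector bundles
$$\mathcal O\xrightarrow{a}B=p_*(R_0^\vee\otimes\mathcal O_{\mathcal W})\xrightarrow{b}C=p_*(R_1^\vee\otimes\mathcal O_{\mathcal W}),$$
where $a$ is given by $R_0\to\mathcal I\to\mathcal O_{\mathcal W}$. It vanishes at $(Z,W)$ exactly when $I_Z\subseteq I_W$, that is, on the diagonal $\Delta$. Since $p_*$ is exact on sheaves with support finite over the base, $\operatorname{coker}b=p_*(\omega\otimes\mathcal O_{\mathcal W})$ is a quotient of $G$. The class $\kappa=B+G-\mathcal O-C$ has rank $2n-1$. By Lemma 1.5,
$$c_{2n}(\kappa)=\lambda[\Delta],\qquad\lambda>0.$$

We now order the points of $W$. Resolving the rational map $X^n\dashrightarrow M$ gives a smooth projective $S$, a morphism $x=(x_1,\dots,x_n):S\to X^n$ and a surjection $h:S\to M$. The induced family $\mathcal W_S\subset X\times S$ lies set-theoretically in the union of the graphs of the $x_i$. Indeed, this holds over a dense open subset of $S$, and by flatness every component of $\mathcal W_S$ dominates $S$. So $\mathcal O_{\mathcal W_S}$ is killed by a product of powers of the ideals of these graphs. It thus has a finite filtration in which each quotient is a sheaf on one graph. Each graph is a copy of $S$, so the projection formula gives classes $\xi_i\in K_0(S)$ with
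$$(1\times h)^*(B-C)=\sum_i(1\times x_i)^*(R_0^\vee-R_1^\vee)\cdot\xi_i\quad\text{in }K_0(M\times S).$$
Here $R_0$ and $R_1$ are regarded as bundles on $M\times X$.

It follows that the Chern character of $(1\times h)^*\kappa$ lies in the graded subalgebra of $H^*(M\times S)$ generated by algebraic classes from $M\times X^n$ and from $S$. Its Chern classes lie there too. Hence
$$(1\times h)^*[\Delta]=\sum_j(1\times x)^*u_j\cdot v_j,$$
with $u_j$ algebraic on $M\times X^n$ and $v_j$ algebraic on $S$. As an identity of correspondences this reads $h^*\alpha=\sum_j v_j\cdot x^*(u_{j*}\alpha)$. Applying the left inverse $\rho$ of $h^*$ gives $M\prec X^n$. ∎

For sheaves of arbitrary rank, fix an ample divisor $H$. Consider the projective moduli space of Gieseker $H$-semistable torsion free sheaves with given rank $r$ and Chern classes $c_1,c_2$. Its tangent space at a stable sheaf $E$ is $\operatorname{Ext}^1(E,E)$. It is smooth there if $\operatorname{Ext}^2(E,E)=0$ [HL, 4.5.2], or if $X$ is abelian or K3 [Mk1].

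**Theorem 3.2.** *Let $M$ be a connected component of this moduli space consisting of stable sheaves, and let $m=\dim M$. Suppose that either*

*(a) $\operatorname{Ext}^2(E,F)=0$ for all $E,F\in M$, or*

*(b) $X$ is abelian or K3.*

*Then $M\prec X^m$.*

*Proof.* We may assume $m>0$. Put $\epsilon=0$ in case (a) and $\epsilon=1$ in case (b). By stability and Serre duality, $\operatorname{Hom}(E,F)$ and $\operatorname{Ext}^2(E,F)$ vanish for distinct $E,F\in M$. For $E=F$ they have dimensions $1$ and $\epsilon$. Thus $-\chi(E,E)=m-1-\epsilon$.

A universal sheaf need not exist on $X\times M$, so we pass to the usual bundle of projective spaces over $M$ (compare [Mk2, Theorem A.5] and [Ma, §3]). Universal sheaves exist étale locally on $M$ [HL, 4.3.5], and any two are locally isomorphic, uniquely up to a unit on the base. For $\ell\gg0$, the spaces of lines in $H^0(E(\ell H))$ therefore form a smooth family $\pi:P\to M$. The variety $P$ is projective, since $-K_{P/M}$ is relatively ample. Units act trivially on the local universal sheaves once these are twisted by $\mathcal O_P(1)$. The twisted sheaves thus glue to a flat family $\mathcal E$ on $X\times P$ with classifying map $\pi$.

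Let $\mathcal E_1,\mathcal E_2$ be the two pullbacks of $\mathcal E$ to $P\times X\times P$, and let $p$ be the projection to $T=P\times P$. The perfect complex $Rp_*R\mathcal Hom(\mathcal E_1,\mathcal E_2)$ computes $\operatorname{Ext}^*(\mathcal E_y,\mathcal E_z)$ at $(y,z)$. These groups vanish outside degrees $0,1,2$, so it is represented by a complex of vector bundles
$$A\xrightarrow{a}B\xrightarrow{b}C.$$
The map $a$ fails to be injective exactly on $D=P\times_MP$, which is irreducible of codimension $m$. The fibres of $\operatorname{coker}b$ have dimension $\epsilon$ on $D$ and vanish elsewhere.

In case (a) take $G=0$. In case (b) take $G=(L\boxtimes L)^{-1}$, with $L$ so ample on $P$ that $G^{-1}\otimes\operatorname{coker}b$ is globally generated. Choose a map $G\to\operatorname{coker}b$ which is surjective at one point of $D$. It is then surjective outside a proper closed subset of $D$. In both cases $\kappa=B+G-A-C$ has rank $m-1$, and Lemma 1.5 gives
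$$c_m(\kappa)=\lambda[D],\qquad\lambda>0.$$

We conclude as Bülles does [Bu]. Say that a class on $T$ has *type $k$* if it is a sum of classes $\int_{X^k}uv$, where $u$ is algebraic on $P\times X^k$ and $v$ is algebraic on $X^k\times P$. Such a class acts on $H^*(P)$ as a sum of composites $v_*u_*$. Its homogeneous parts again have type $k$, and by Fubini's theorem types add under products. Grothendieck–Riemann–Roch [Fu, 15.2] gives
$$\operatorname{ch}(A-B+C)=\int_X\operatorname{ch}(\mathcal E_1^\vee)\operatorname{ch}(\mathcal E_2)\operatorname{td}(X),$$
where $\mathcal E_1^\vee$ is the derived dual. This class has type $1$. So do $\operatorname{ch}(G)$ and $1$, as one sees by inserting the class of a point of $X$. Now $c_m(\kappa)$ is a linear combination of products of at most $m$ components of $\operatorname{ch}(\kappa)$, so $[D]$ has type $m$.

The class $[D]=(\pi\times\pi)^*[\Delta_M]$ acts as $\pi^*\pi_*$. With $\rho,\rho'$ as in Lemma 1.3, $\rho(\pi^*\pi_*)\rho'$ is the identity of $H^*(M)$. Hence $M\prec X^m$. ∎

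**Corollary 3.3.** *Let $M$ be any component of the moduli space, and let $\chi$ be the Euler characteristic of its sheaves.*

1. *If $X$ is rational, $K_X\cdot H<0$ and $\gcd(r,c_1\cdot H,\chi)=1$, then $M$ satisfies the generalized Hodge conjecture.*
2. *Let $X$ be a minimal ruled surface over a curve $C$, with the same two numerical conditions. Then $M$ satisfies the Hodge (respectively generalized Hodge) conjecture if all powers of $C$ do.*
3. *Let $X$ be abelian or K3, and suppose that every semistable sheaf with the given invariants is stable. Then $M$ satisfies the Hodge (respectively generalized Hodge) conjecture if all powers of $X$ do.*

*Proof.* In (1) and (2), a strictly semistable sheaf would have a subsheaf of rank $0<s<r$ with the same reduced Hilbert polynomial. Then $r$ would divide $s(c_1\cdot H)$ and $s\chi$, hence $s$, which is impossible. Also $\operatorname{Ext}^2(E,F)$ is dual to $\operatorname{Hom}(F,E\otimes K_X)$. This vanishes because both sheaves are slope semistable and $F$ has the larger slope. So Theorem 3.2 gives $M\prec X^m$ in all three cases.

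In (1) the cohomology of $X$, and hence of $X^m$, is spanned by algebraic classes, so $X^m$ satisfies the generalized Hodge conjecture. In (2), $X^m$ is a tower of projective bundles over $C^m$, so $X^m\prec C^m$. Corollary 1.2 now gives all three statements. ∎

**Remark 3.4.** The inequality in (1) and (2) is printed as $-K\cdot H<0$ in [A1, 5.7]. We read this as a sign misprint, since its role there is to ensure that $\operatorname{Ext}^2(E,F)=0$. Theorem 3.2(a) applies whenever this vanishing holds, whatever the sign of $K_X\cdot H$.
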